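# Collisionless sound in dilute Bose gas with condensate: speed, damping and amplification in counterflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear problem of collisionless sound in a three-dimensional dilute Bose gas whose thermal cloud drifts through the condensate at an arbitrary subsonic velocity. The starting point is the number-conserving kinetic equations for Bogoliubov quasiparticles. At any temperature and coupling, the number of growing modes is shown to equal the number of negative eigenvalues of a static $2\times2$ matrix. At weak coupling a perturbation evolves as two damped sound waves, with an error bound that is uniform in time and down to zero temperature. Their speed and damping rate are found for all temperatures and directions. At low temperature the rate follows a Doppler-shifted $T^4$ law, which crosses over to $T^{4/3}$ as the drift approaches the speed of sound. At high temperature the complex speed of sound along the flow is obtained in elementary functions. The $T^2$ law reported earlier is traced to a violation of particle number conservation.

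**PACS:** 05.30.Jp, 05.20.Dd, 03.75.Kk, 67.85.De

## 1. Introduction

Sound in a Bose condensate is damped even without collisions, because thermal quasiparticles that keep pace with the wave absorb its energy. For a uniform gas at rest, the rate of this Landau damping grows as $T^4$ at low temperature [1, 2] and as $T$ at high temperature [3]. Pitaevskii and Stringari [4] found the formula that joins the two limits (see also [5]). The thermal shift of the sound speed was calculated by Fedichev and Shlyapnikov [6] and by Giorgini [7]. Recently Dereziński and Pettinari treated the damping for general potentials [8] and the zero-temperature shift of the speed [9]. These calculations are perturbative and assume that there is no relative motion of the two components.

Slyusarenko and Kruchkov [10] approached the problem through coupled kinetic equations for the condensate and the quasiparticles. They obtained a $T^2$ law at low temperature. They also left open whether damping turns into growth at an intermediate temperature, where their numerical solution became unreliable.

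Less is known when the thermal cloud moves relative to the condensate. Andreev and Melnikovsky [11] derived the thermodynamic stability conditions of such states, and these were related to hydrodynamic instabilities in [12]. Navez and Graham [13] used a random phase approximation with Hartree–Fock thermal atoms. They observed that a marginal mode must be at rest relative to the cloud, and so found a subsonic critical velocity. Their description of the cloud does not cover the phonon regime. A golden-rule damping rate for a gas flowing in an optical lattice, and its change of sign at the Landau velocity, were studied in [14].

The present paper treats a Bogoliubov gas at arbitrary temperature and arbitrary subsonic counterflow. Section 3 counts the growing modes exactly, without expanding in the gas parameter. Section 4 gives the speed and damping rate of sound with a bound on the error, and contains the long-wavelength thermal results of [1–7] as the case of zero drift. Section 5 locates the drift velocity at which damping gives way to amplification.

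## 2. Kinetics of Bose gas with condensate in counterflow

We describe the gas by the total density $n$, the superfluid velocity $\mathbf v$ and the quasiparticle distribution $f_{\mathbf p}$. Without collisions they obey the Landau–Khalatnikov equations [1, 15] ($\hbar=1$):

$$
\begin{aligned}
&\partial_t f_{\mathbf p}+\nabla_{\mathbf p}\mathcal E_{\mathbf p}\cdot\nabla f_{\mathbf p}-\nabla\mathcal E_{\mathbf p}\cdot\nabla_{\mathbf p}f_{\mathbf p}=0,\qquad \mathcal E_{\mathbf p}=\omega_p(n)+\mathbf p\cdot\mathbf v,\\
&\partial_t n+\nabla\cdot\Big(n\mathbf v+\frac1m\int\frac{d^3p}{(2\pi)^3}\,\mathbf p f_{\mathbf p}\Big)=0,\\
&m\,\partial_t\mathbf v+\nabla\Big(\frac{mv^2}{2}+\nu_0n+\int\frac{d^3p}{(2\pi)^3}\,f_{\mathbf p}\,\partial_n\omega_p\Big)=0 .
\end{aligned}\tag{2.1}
$$

Here $\omega_p^2=\nu_0np^2/m+(p^2/2m)^2$, $\nu_0=4\pi a_{\rm sc}/m$, and $a_{\rm sc}$ is the scattering length.

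These equations describe a real gas to first order in the thermal depletion. The wave vector must be small compared with the relevant quasiparticle momenta, and collisions must be slow. We omit the zero-point energy, which at this order only renormalizes the zero-temperature sound speed. All results below are statements about the linearization of (2.1).

We use the parameters of [10], with the total density in place of the condensate density:

$$
u_0=\sqrt{\nu_0n/m},\qquad a=\frac{T}{\nu_0n},\qquad F=\frac{2}{\sqrt\pi}\sqrt{na_{\rm sc}^3}.
$$

In units $m=u_0=1$ one has $1/n=4\pi^2F$ and

$$
E\equiv1+\frac{p^2}{2}=\sqrt{1+\omega^2},\qquad \mathbf u\equiv\nabla_{\mathbf p}\omega=\frac{E\mathbf p}{\omega},\qquad \lambda\equiv n\partial_n\omega=\frac{\omega}{E+1},\qquad n^2\partial_n^2\omega=-\frac{\lambda^2}{\omega}.\tag{2.2}
$$

In the rest frame of the condensate, the equilibrium with drift velocity $\mathbf w$, $w<1$, is

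$$
f(H)=g(H/a),\qquad g(x)=\frac1{e^x-1},\qquad H=\omega-\mathbf p\cdot\mathbf w .\tag{2.3}
$$

We shall use the notation

$$
\langle A\rangle=\int\frac{d^3p}{2\pi}\,[-f'(H)]\,A,\qquad \kappa=\int\frac{d^3p}{2\pi}\,f(H)\,\frac{\lambda^2}{\omega}.\tag{2.4}
$$

The letters $C$ and $c$ denote positive constants that may change from line to line.

## 3. Sound dispersion equations and the number of growing modes

Let all perturbations be proportional to $\exp(iq\,\mathbf e\cdot\mathbf r)$, where $|\mathbf e|=1$, and put $\tau=qt$. A subscript $e$ denotes projection on $\mathbf e$. The superflow is potential, so $\delta\mathbf v\parallel\mathbf e$. Introduce

$$
\varphi=\begin{pmatrix}\delta n/n\\ \delta v_e\end{pmatrix},\qquad \xi=\begin{pmatrix}\lambda\\ p_e\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$

Linearization of (2.1) gives

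$$
\partial_\tau\delta f+iu_e\,\delta f=i(u_e-w_e)f'\,\xi\cdot\varphi,\qquad
\partial_\tau\varphi=-iJ\Big[(I-F\kappa\Pi)\varphi+F\!\int\!\frac{d^3p}{2\pi}\,\xi\,\delta f\Big].\tag{3.1}
$$

For the initial condition $\delta f=0$, elimination of $\delta f$ yields

$$
\partial_\tau\varphi=-iJ(I-F\kappa\Pi)\varphi-FJ\!\int_0^\tau\! R(\tau')\varphi(\tau-\tau')\,d\tau',\qquad R(\tau)=\big\langle\xi\xi^{\mathsf T}(u_e-w_e)e^{-iu_e\tau}\big\rangle .\tag{3.2}
$$

We first estimate the kernel. Fix any $a_0>0$ and $w_0<1$, and let $a\le a_0$, $w\le w_0$. Put $p=aP$ and $x=p_e/p$. Since $H\ge(1-w_0)p$ and $\xi$ vanishes linearly at $p=0$, the product $\xi\xi^{\mathsf T}f'$ is smooth in $p$ and in the direction of $\mathbf p$. After averaging over the azimuth,

$$
R(\tau)=a^4\int_0^\infty P^2dP\int_{-1}^1dx\,W(P,x)\,e^{-iux\tau},\tag{3.3}
$$

where $W$ and each of its derivatives is bounded by $Ce^{-cP}$, uniformly in $a$, $\mathbf w$ and $\mathbf e$.

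For $\tau\ge1$, integrate three times by parts in $x$. This leaves a remainder $O(a^4\tau^{-3})$ and boundary terms, each equal to $a^4\tau^{-j}$ ($j=1,2,3$) times a radial integral with phase $\mp u\tau$. The group velocity $u=1+3p^2/8+\dots$ has a positive derivative for $p>0$, so $u=1+a^2y^2$ is a smooth change of variable. It brings the radial integrals to the form $\int_0^\infty y^2\widetilde W(y)e^{\mp ia^2\tau y^2}dy$, with $\widetilde W$ uniformly smooth and rapidly decreasing. By stationary phase these are $O[(1+a^2\tau)^{-3/2}]$. Hence

$$
\|R(\tau)\|\le\frac{Ca^4}{(1+\tau)(1+a^2\tau)^{3/2}},\qquad
\kappa+\int_0^\infty\!\|R\|\,d\tau\le Ca^4\ell,\qquad \int_0^\infty\!\tau\|R\|\,d\tau\le Ca^2,\tag{3.4}
$$

where $\ell=\ln(2+1/a)$. The same bounds hold if the factor $u_e-w_e$ is omitted from $R$.

Solutions of (3.1) proportional to $e^{-is\tau}$, $\operatorname{Im}s>0$, exist when $\det D(s)=0$. With $z=s-w_e$,

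$$
D(s)=I-F\kappa\Pi-sJ+F\Big\langle\xi\xi^{\mathsf T}\frac{u_e-w_e}{s-u_e}\Big\rangle=K-zJ+Fz\,G(s),\tag{3.5}
$$

$$
K=I-F\kappa\Pi-w_eJ-F\langle\xi\xi^{\mathsf T}\rangle,\qquad G(s)=\Big\langle\frac{\xi\xi^{\mathsf T}}{s-u_e}\Big\rangle .\tag{3.6}
$$

The real symmetric matrix $K$ is the isothermal Hessian of the free energy in the frame of the cloud, divided by $n$. By (3.4), $G$ is the Laplace transform of an integrable function. It is therefore continuous in $\operatorname{Im}s\ge0$ and vanishes at infinity. For real $s$,

$$
\operatorname{Im}\varphi^\dagger G\varphi=-\pi\big\langle|\xi\cdot\varphi|^2\,\delta(s-u_e)\big\rangle\le0 .\tag{3.7}
$$

Consider first the real zeros. Suppose that $D(s)\varphi=0$ with $\varphi\ne0$, $s$ real and $z\ne0$. By (3.5) and (3.7), $\xi\cdot\varphi$ vanishes on the surface $u_e=s$. This surface contains momenta of every sufficiently large modulus, and on it

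$$
\xi\cdot\varphi=\omega\Big(\frac{\varphi_1}{E+1}+\frac{s\varphi_2}{E}\Big).
$$

It follows that $\varphi_1=0$ and $s=0$, so $D_{12}(0)$ must vanish. However, $\lambda p_e/u_e=1-1/E$, and integration by parts gives

$$
D_{12}(0)=F\int\frac{d^3p}{2\pi}\Big(1-\frac1E\Big)\frac{\partial f}{\partial p_e}=-F\int\frac{d^3p}{2\pi}\,\frac{f\,p_e}{E^2}.
$$

The last integral has the sign of $w_e=-z\neq0$, which is a contradiction. Thus the only possible real zero is $s=w_e$, where $D=K$.

Now assume $\det K\ne0$. To count the complex zeros we use a matrix version of the Nyquist–Penrose argument [16]. Consider

$$
D_\theta=K-z\big[(1-\theta)(J-FG)+i\theta I\big],\qquad 0\le\theta\le1 .
$$

For $\theta>0$ and real $z\ne0$, (3.7) gives $z^{-1}\operatorname{Im}\varphi^\dagger D_\theta\varphi\le-\theta|\varphi|^2$, so $D_\theta$ is invertible. The case $\theta=0$ has just been treated, and $D_\theta=K$ at $z=0$. There are no zeros at large $|z|$ either, since $G\to0$ and $|\det[(1-\theta)J+i\theta I]|\ge1/2$.

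By the argument principle, the number of zeros in the upper half-plane does not depend on $\theta$. At $\theta=1$ the zeros are $z=-ik_j$, where $k_j$ are the eigenvalues of $K$. We have proved the following.

*For all $F>0$, $a>0$ and $w<1$ such that $\det K\ne0$, the dispersion equation has no real roots. The number of its growing roots, counted with multiplicity, equals the number of negative eigenvalues of $K$.*

If $K>0$, every solution of (3.2) tends to zero. This follows from the Paley–Wiener theorem [17]: for an integrable kernel, the absence of roots in the closed half-plane makes the solution and its derivative integrable.

For a gas at rest $K$ is diagonal. Its entries are the reduced inverse isothermal compressibility and the superfluid fraction, and both are positive when the depletion is small. In the number-conserving theory, the growth contemplated in [10] therefore occurs at no temperature in this regime.

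## 4. Sound speed and damping rate in dilute Bose gas with counterflow

At $F=0$ the roots of (3.5) are $s=\pm1$. The first-order correction to the root $s=1$ defines the complex sound speed

$$
s_{\mathbf e}=1+F\Sigma_{\mathbf e},\qquad
\Sigma_{\mathbf e}=\frac12\Big[-\kappa+\Big\langle M^2\frac{u_e-w_e}{1-u_e+i0}\Big\rangle\Big],\qquad M=\lambda+p_e .\tag{4.1}
$$

The other root becomes $-s_{-\mathbf e}^*$.

On the resonance surface $u_e=1$ one has $p_e=\omega/E$ and $p_\perp=(E-1)\sqrt{2E+1}/E$. The damping rate $\gamma_q=-u_0q\operatorname{Im}s_{\mathbf e}$ is therefore

$$
\frac{\gamma_q}{u_0q}=\frac{\pi F}{2}(1-w_e)\int_0^\infty\! d\omega\,\frac{(E-1)^2(2E+1)^2}{E^4}\int_0^{2\pi}\!\frac{d\phi}{2\pi}\Big[-f'\Big(\omega-\frac{\omega w_e}{E}-w_\perp p_\perp\cos\phi\Big)\Big],\tag{4.2}
$$

where $w_\perp^2=w^2-w_e^2$. At $\mathbf w=0$ this is the formula of [4, 5]. Keeping only $\omega\le a$ in the integral shows that $\gamma_q/u_0q\ge cFa^4$ for $a\le a_0$, $w\le w_0$.

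Formula (4.1) needs justification. The unperturbed root coincides with the smallest group velocity of the quasiparticles, where $D(s)$ cannot be assumed analytic. We therefore work directly in time, in the spirit of the weak-coupling method of [18].

Set

$$
\chi=e^{iJ\tau}\varphi,\qquad R_1(\tau)=\int_\tau^\infty R(\tau')e^{iJ\tau'}d\tau',\qquad \epsilon=Fa^2\ell .
$$

Integration by parts in (3.2) gives

$$
\partial_\tau\varphi=-i\mathcal L\varphi+h,\qquad \mathcal L=J(I-F\kappa\Pi)-iFJR_1(0),\tag{4.3}
$$

$$
h(\tau)=FJ\Big[R_1(\tau)e^{-iJ\tau}\varphi(0)+\int_0^\tau R_1(\tau')e^{-iJ\tau}\chi'(\tau-\tau')\,d\tau'\Big].
$$

By (3.4), $\|\mathcal L-J\|\le CFa^4\ell\le C\epsilon$. For small $\epsilon$, the spectral projectors of $\mathcal L$ differ from $P_\pm=(I\pm J)/2$ by $O(\epsilon)$. Its eigenvalues are $s_{\mathbf e}$ and $-s^*_{-\mathbf e}$, up to terms $O(F^2a^8\ell^2)$, which are $O(\epsilon Fa^4)$. The lower bound on $\gamma_q$ then gives $\|e^{-i\mathcal L\tau}\|\le Ce^{-cFa^4\tau}$.

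Let $\|\cdot\|_1$ be the integral norm over any finite interval $[0,\tau_*]$. Equations (3.2), (3.4) and (4.3) imply

$$
\|\chi'\|_1\le CFa^4\ell\,\|\varphi\|_1,\qquad
\|h\|_1\le CFa^2\big(|\varphi(0)|+\|\chi'\|_1\big),\qquad
\|\varphi\|_1\le\frac{C}{Fa^4}\big(|\varphi(0)|+\|h\|_1\big).
$$

Together they give $\|h\|_1\le C\epsilon(|\varphi(0)|+\|h\|_1)$. For small $\epsilon$ it follows that $\|h\|_1\le C\epsilon|\varphi(0)|$, independently of $\tau_*$.

Thus $\varphi(\tau)$ differs from $e^{-i\mathcal L\tau}\varphi(0)$ by at most $C\epsilon|\varphi(0)|$. Replacing the eigenvalues by their first-order values changes each exponential by at most $C\epsilon Fa^4\tau e^{-cFa^4\tau}\le C\epsilon$. We arrive at the main result.

*For any $a_0>0$ and $w_0<1$ there are constants $C$ and $\epsilon_0$ such that, whenever $a\le a_0$, $w\le w_0$ and $Fa^2\ell\le\epsilon_0$,*

$$
\sup_{\tau\ge0}\Big|\varphi(\tau)-e^{-is_{\mathbf e}\tau}P_+\varphi(0)-e^{is^*_{-\mathbf e}\tau}P_-\varphi(0)\Big|\le CFa^2\ln(2+1/a)\,|\varphi(0)| .\tag{4.4}
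$$

The bound covers the entire decay of the wave, and it improves as $T\to0$ at fixed density. It also holds at temperatures where $\operatorname{Re}s_{\mathbf e}=1$, so the wave has no anomaly there.

To evaluate $\Sigma_{\mathbf e}$ in limiting cases we use the identity

$$
\int_{-1}^1\frac{U(x)\,dx}{1-ux+i0}=\frac{U(1/u)}{u}\Big[\ln\frac{u+1}{u-1}-i\pi\Big]-\frac1u\int_{-1}^1\frac{U(x)-U(1/u)}{x-1/u}\,dx .\tag{4.5}
$$

**Low temperatures.** Let $a\to0$ at fixed $w<1$, and scale the momenta as in (3.3). The last term of (4.5), and $\kappa$, contribute real terms of order $a^4$. In the first term $M\to3p/2$, $H\to p(1-w_e)$, and the logarithm equals $2\ln(1/a)+O(1+|\ln P|)$. Since $\int_0^\infty P^4[-g'(P)]\,dP=4\pi^4/15$,

$$
\operatorname{Re}s_{\mathbf e}-1=\frac{3\pi^4}{5}\,\frac{Fa^4\ln(1/a)}{(1-w_e)^4}+O(Fa^4),\qquad
\frac{\gamma_q}{u_0q}\simeq\frac{3\pi^5}{10}\,\frac{Fa^4}{(1-w_e)^4}.\tag{4.6}
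$$

The drift acts through the Doppler-shifted temperature $T/(1-w_e)$. At $\mathbf w=0$ we recover the results of [1, 2], and (4.4) shows that they hold at fixed $F$.

The $T^2$ law of [10] can now be explained. The density of thermal atoms is the integral of $f_{\mathbf p}E/\omega$. If (3.1) is rewritten in terms of the condensate density, $\delta f$ enters the continuity equation with the weight $p_e-sE/\omega$. It enters the equation for the velocity with the weight $\lambda+E/\omega$. At $s=1$ the singular parts $E/\omega\simeq1/p$ cancel in the sum, leaving $M=O(p)$.

The continuity equation in (2.4) of [10] conserves the condensate separately and contains no term in $\delta f$. It thereby violates conservation of the total number of atoms at the order retained. A coupling proportional to $1/p$ survives, and two powers of temperature are lost.

The law (4.6) fails for sound directed along the drift when $w$ is close to $1$. Put $1-w=\Delta a^{2/3}$ and $\omega=a^{1/3}P$ in (4.2). The argument of $f'$ is then $\omega(E-w)/E\simeq a(\Delta P+P^3/2)$. For $\omega\le1$ the scaled integrand is dominated by $CP^4[-g'(c\Delta P+cP^3)]$, and the rest of the integral is exponentially small. As $a\to0$,

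$$
\frac{\gamma_q}{u_0q}\simeq Fa^{4/3}\,\mathcal G(\Delta),\qquad
\mathcal G(\Delta)=\frac{9\pi}{8}\Delta\int_0^\infty P^4\Big[-g'\Big(\Delta P+\frac{P^3}{2}\Big)\Big]dP .\tag{4.7}
$$

For large $\Delta$ one has $\mathcal G\simeq3\pi^5/(10\Delta^4)$, in agreement with (4.6). For small $\Delta$ one has $\mathcal G\simeq9\pi^2\sqrt\Delta/(8\sqrt2)$. The rate thus passes through a maximum at $1-w\sim a^{2/3}$, where it exceeds the rate at rest by a factor of order $a^{-8/3}$. In (4.7), and in the high-temperature formulae below, the limit $F\to0$ is taken first.

**High temperatures.** Let $a\to\infty$, with the drift collinear with $\mathbf e$. In the rest of this section $w=w_e$ may have either sign. Write (4.1) as

$$
\Sigma_{\mathbf e}=-\Phi(a,w)+\frac{1-w}{2}\Big\langle\frac{M^2}{1-u_e+i0}\Big\rangle,\qquad \Phi(a,w)=\frac12\big(\kappa+\langle M^2\rangle\big).\tag{4.8}
$$

The derivatives of the Bose function obey $|f^{(j)}(H)|\le C_ja/H^{j+1}$, and $f/a$ tends to $1/H$ together with its derivatives. At large $p$, Taylor expansion about $H=p^2/2$ gives

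$$
U(x)\equiv-M^2f'(H)=-p^2x^2f'(p^2/2)+U_1(x).
$$

Here $U_1$ and $\partial_xU_1$ are $O(ap^{-3})$, while the even part of $U_1$ and the value $U(1/u)$ are $O(ap^{-4})$. Consequently both $\int U_1\,dx$ and the integral (4.5) are $O(ap^{-4})$, as is the integrand of $\kappa$.

At small $p$ and $|w|<1$, the function $U/a$ and its $x$-derivative are bounded. For $w=1$ one has $U\le Ca(1-x+p^2)^{-2}$, which suffices for $\Phi$. Dominated convergence therefore allows the replacement $f\to a/H$, provided the ideal-gas term $-p^2x^2f'(p^2/2)$ is first subtracted in $\Phi$. That term contributes $\sqrt{\pi/2}\,\zeta(3/2)a^{3/2}$.

After the replacement, the integrand of $\Phi/a$ is $-\frac12\partial_\sigma^2\ln H_\sigma$ at $\sigma=0$, where

$$
H_\sigma=\sqrt{(1+\sigma)p^2+p^4/4}-(w-\sigma)px .
$$

Put $r=1-w^2x^2$. The even part of this integrand, less the ideal-gas term, is

$$
\frac{4(1+2wx^2)^2}{(p^2+4r)^2}+2x^2\Big(\frac{1}{p^2+4r}-\frac1{p^2}\Big).
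$$

Integrating with the weight $p^2\,dp\,dx$, we obtain for $-1<w\le1$

$$
\Phi(a,w)=\sqrt{\frac\pi2}\,\zeta(3/2)\,a^{3/2}+a\,\Phi_{\rm cl}(w)+o(a),\tag{4.9}
$$

$$
\Phi_{\rm cl}(w)=\pi\!\int_{-1}^1\!dx\Big[\frac{(1+2wx^2)^2}{2\sqrt r}-2x^2\sqrt r\Big]
=\frac{\pi}{w^2}\Big[(1+w)^2\frac{\arcsin w}{w}-(1+2w+2w^2)\sqrt{1-w^2}\Big].
$$

It remains to find the limit $X(w)$ of $a^{-1}\langle M^2/(1-u_e+i0)\rangle$. Use the variables $E$ and $y=p_e/\omega$, and put $b=1/(E+1)$, $y_0=\sqrt{2b}$. Then $M=\omega(y+b)$, $H=\omega(1-wy)$ and $u_e=Ey$. Since $(1-wy)^{-2}=\partial_w[w/(1-wy)]$,

$$
X=\partial_w(wZ),\qquad Z=\int_1^\infty\omega\,Y\,dE,\qquad Y=\int_{-y_0}^{y_0}\frac{(y+b)^2\,dy}{(1-wy)(1-Ey+i0)} .
$$

The function $X$ is analytic on $-1<w<1$, so it is enough to take $0<w<1$. Partial fractions give

$$
Y=\frac{2y_0}{wE}+\frac{(1+bE)^2\Lambda(E)}{E(E-w)}-\frac{(1+bw)^2\Lambda(w)}{w(E-w)},\qquad \Lambda(t)=\frac1t\ln\frac{1+ty_0}{1-ty_0}.
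$$

The function $\sqrt{2(1-E)}\,Y/y_0$ is analytic in $E$ off the half-line $[-1,\infty)$ and decays as $E^{-3/2}$. Its integral around that half-line therefore vanishes. The two banks of $[1,\infty)$ give $-2i\operatorname{Re}Z$.

The remaining cuts are $(-1,-1/2)$, where $\operatorname{Im}\Lambda(E)=\pi/E$ on the upper bank, and $(-1,2w^2-1)$, where $\operatorname{Im}\Lambda(w)=-\pi/w$. A small circle about $E=-1$ turns the integrals along these cuts into Hadamard finite parts (f.p.). It also picks up the pole $1/[w(E+1)]$ of $Y/y_0$, which only adds a constant to $wZ$. Hence $w\operatorname{Re}Z=\pi(T_1+T_2)+\text{const}$, where

$$
T_1=w\ {\rm f.p.}\!\int_{-1}^{-1/2}\frac{\sqrt{1-E^2}\,(2E+1)^2}{(1+E)^2E^2(E-w)}\,dE,\qquad
T_2=\frac1w\ {\rm f.p.}\!\int_{-1}^{2w^2-1}\frac{\sqrt{1-E^2}\,(E+1+w)^2}{(1+E)^2(E-w)}\,dE .
$$

Define

$$
Q(w)=\frac{(1+2w)^2\sqrt{1-w}}{w(1+w)^{3/2}} .
$$

The substitution $E=-\cos\vartheta$ and partial fractions give

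$$
T_1=\frac{2\sqrt3\,w}{1+w}-\sqrt3+\Big(2+\frac1w\Big)\ln(2+\sqrt3)-Q\ln\frac{2+w+\sqrt{3(1-w^2)}}{1+2w},
$$

$$
T_2=2(2+w)\sqrt{\frac{1-w}{1+w}}-6\arcsin w-Q\ln(1+2w).
$$

The imaginary part follows from (4.2):

$$
\operatorname{Im}X=-\pi\int_1^\infty\frac{(E-1)(2E+1)^2}{(E+1)E(E-w)^2}\,\frac{dE}{\sqrt{E^2-1}} .
$$

Partial fractions reduce it to the integral $\int_1^\infty dE/[(E-t)\sqrt{E^2-1}]=\arccos(-t)/\sqrt{1-t^2}$ and its $t$-derivative. Collecting both parts, we find $X=\pi\Psi'(w)$ with

$$
\begin{aligned}
\Psi(w)={}&\frac{2\sqrt3\,w}{1+w}+\frac{\ln(2+\sqrt3)}{w}+2(2+w)\sqrt{\frac{1-w}{1+w}}-6\arcsin w-Q\ln\!\Big(2+w+\sqrt{3(1-w^2)}\Big)\\
&+i\Big[\frac{2}{1+w}-\frac{\pi}{2w}+Q\arccos(-w)\Big].
\end{aligned}\tag{4.10}
$$

The poles at $w=0$ cancel, so this expression is valid on the whole interval $-1<w<1$.

Let $n_T=\zeta(3/2)(mT/2\pi)^{3/2}$ be the ideal-gas density of thermal atoms. The complex speed of sound at high temperature is

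$$
s_{\mathbf e}=1-\frac{n_T}{2n}+Fa\Big[\frac\pi2(1-w)\Psi'(w)-\Phi_{\rm cl}(w)+o(1)\Big].\tag{4.11}
$$

As $w\to1$, it gives $\gamma_q/u_0q\simeq9\pi^2Fa\sqrt{1-w}/(8\sqrt2)$. This coincides with the small-$\Delta$ limit of (4.7).

At $w=0$ one has $\Phi_{\rm cl}=-\pi/3$ and $\Psi'=3\sqrt3-10+\frac32\ln(2+\sqrt3)-3\pi i/4$. Therefore

$$
s\simeq1-\frac{n_T}{2n}+\pi Fa\Big[\frac{3\sqrt3}{2}+\frac34\ln(2+\sqrt3)-\frac{14}{3}-\frac{3\pi i}{8}\Big].\tag{4.12}
$$

The imaginary part is the known rate $\gamma_q=3\pi a_{\rm sc}Tq/8$ [4, 5]. To compare the real part with earlier work, note that the condensate density is $n_0\simeq n-n_T+2\pi Fan$. Relative to $\sqrt{\nu_0n_0/m}$, the fractional shift in (4.12) is then $-7.38\,a\sqrt{na_{\rm sc}^3}$. This is consistent with the numerical coefficient, close to $-7$, found in [6, 7].

## 5. Onset of sound amplification

We return to the exact criterion of section 3 and again let $w=|\mathbf w|$. Let $p_1$ and $p_2$ be momentum components along and across $\mathbf w$, and let $\alpha$ be the angle between $\mathbf e$ and $\mathbf w$. Put

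$$
A=\kappa+\langle\lambda^2\rangle,\qquad B=\langle\lambda p_1\rangle,\qquad N_j=\langle p_j^2\rangle .
$$

Then $\Phi=(A+N_1)/2+B$ and

$$
K=\begin{pmatrix}1-FA&-(w+FB)\cos\alpha\\ -(w+FB)\cos\alpha&1-F(N_1\cos^2\alpha+N_2\sin^2\alpha)\end{pmatrix}.
$$

Expand $f=\sum_{j\ge1}e^{-j(\omega-wp_1)/a}$ in powers of $w$. The series for $A$, $B$ and $N_1$ have nonnegative coefficients. So does the series for $N_1-N_2$, because $\int_{-1}^1(3x^2-1)x^{2j}dx\ge0$. The smaller eigenvalue of $K$ is thus lowest at $\alpha=0$, and there it decreases strictly with $w$.

Write $\Phi_1=\Phi(a,1)$ and assume $2F\Phi_1<1$, which is a condition of small depletion. The diagonal entries of $K$ then lie in $(0,1)$ for all $w\le1$. Hence $K>0$ at $w=0$, while $\det K<0$ for $\alpha=0$ and $w$ near $1$. Section 3 now gives the following.

*There is a unique $w_c\in(0,1)$, determined by*

$$
w_c+FB=\sqrt{(1-FA)(1-FN_1)} .\tag{5.1}
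$$

*For $w<w_c$, sound decays in every direction. For $w_c<w<1$, exactly one mode grows for each $\mathbf e$ in the cone $\det K<0$ around the flow axis.*

The collisionless threshold thus coincides with the loss of convexity of the free energy, as in the thermodynamic criterion of [11].

Expansion of (5.1) gives $1-w_c=F\Phi(a,w_c)[1+O(F\Phi_1)]$. To replace $\Phi(a,w_c)$ by $\Phi_1$ we bound $\partial_w\Phi$, with $x=p_1/p$. We have $|M|\le3p/2$ and $|f^{(j)}|\le CaH^{-j-1}e^{-H/2a}$. Also $H\ge cp(2-w-x+p^2)$ for $p\le1$, and $H\ge cp^2$ for $p\ge1$. These inequalities give

$$
\partial_w\Phi\le Ca\big[(1-w)^{-1/2}+\ln(2+a)\big].
$$

Integrate this from $w_c$ to $1$ and use $1-w_c\le CF\Phi_1$. For $a\ge1$ the logarithmic term is absorbed by means of $\Phi_1\ge ca^{3/2}$. Uniformly in temperature,

$$
1-w_c=F\Phi_1\Big[1+O\big(a\sqrt{F/\Phi_1}+F\Phi_1\big)\Big].\tag{5.2}
$$

At low temperature put $p=a^{1/3}P$ and $1-x=a^{2/3}V$ in $\Phi_1$. Then $H/a\to P^3/8+PV$ and $\kappa=O(a^2)$. For $p\le1$ the scaled integrand is dominated by $CP^4[-g'(cP^3+PV)]$, and larger momenta contribute an exponentially small amount. Therefore

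$$
\Phi_1\simeq\frac98a^{4/3}\int_0^\infty P^3g(P^3/8)\,dP=2\,\Gamma(1/3)\,\zeta(4/3)\,a^{4/3},\qquad a\to0 .\tag{5.3}
$$

The relative error in (5.2) is then $O(F^{1/2}a^{1/3})$. At high temperature, (4.9) gives

$$
\Phi_1=\sqrt{\pi/2}\,\zeta(3/2)\,a^{3/2}+2\pi^2a+o(a).\tag{5.4}
$$

At low temperature $1-w_c\sim Fa^{4/3}$ is much smaller than $a^{2/3}$. The maximum of the damping rate (4.7) therefore lies well inside the stable region.

## 6. Conclusion

The theory of collisionless sound in a dilute Bose gas has been extended from a gas at rest to any subsonic counterflow. The speed and damping rate are given by (4.1) and (4.2), and the bound (4.4) shows that they govern the whole decay of a perturbation. The limiting forms are (4.6), (4.7) and (4.11). The last of these gives the high-temperature shift of the sound speed in closed form, including the case of a gas at rest.

Both questions raised by [10] are answered within the number-conserving equations. The low-temperature damping rate is proportional to $T^4$, and no mode grows in a dilute gas at rest. Amplification requires a drift above the threshold (5.1).

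The kinetic equations (2.1) were taken as the starting point and were not derived here from the many-body Hamiltonian. For a real gas, only the terms of first order in the depletion should be trusted. The constant in (4.4) is not uniform as $w\to1$, so the damping rate in the narrow interval $1-w\sim F\Phi_1$ is not determined. Collisions, vortex nucleation and trapping potentials have not been considered.
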